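# Finite-Sample Frequency Coverage of Hierarchical Bayes Intervals for Gaussian Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posterior intervals for random effects in two-level Gaussian models are routinely reported as confidence intervals. A flat hyper-prior on the second-level variance $A$ has long been recommended for this purpose, on numerical evidence. We show that it misses the nominal coverage on every design with $k\ge m+5$, where $k$ is the number of groups and $m$ the number of regression coefficients. We then prove that the conjugate modification $\exp(-C\max_jV_j/A)\,dA$, where the $V_j$ are the sampling variances, removes the defect in finite samples. One constant $C$, depending only on the confidence level, works for every $k\ge m+3$, all sampling variances, all covariates and all hyper-parameter values. The posterior intervals then have higher coverage and smaller expected length than the unshrunken intervals. For equal-tailed intervals, the threshold for $C$ tends to exactly 2 as $k-m$ grows, at every confidence level.

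*Keywords:* multilevel model, Fay–Herriot model, coverage probability, shrinkage, harmonic prior.

## 1. Introduction

Hospital profiling, small area estimation and meta-analysis all begin with noisy summaries from several groups. A two-level model treats the true group means as random effects and shrinks each summary toward a regression surface (Fay and Herriot 1979). The resulting posterior intervals can be much shorter than intervals based on one group alone. Morris (1977, 1983) asked that they also be confidence intervals: in repeated sampling from both levels, they should reach their nominal coverage at every value of the hyper-parameters.

The standard candidate is the flat hyper-prior on the second-level variance, which induces Stein's harmonic prior on the random effects. Morris and Tang (2011) and Morris and Lysy (2012) report that its intervals meet, or approximately meet, the nominal level, and the simulations of Tak (2016) agree. Tak, Kelly and Morris (2016) build their package Rgbp on this hyper-prior. Their *frequency method checking* simulates the coverage for the user's design at chosen hyper-parameter values. A simulation cannot settle the matter for all values and all designs.

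Most of the existing theory lets the number of groups grow while the second-level variance stays fixed and positive and the design stays regular. Datta, Ghosh, Smith and Lahiri (2002) expand the coverage of Morris's intervals in the balanced case. Chatterjee, Lahiri and Li (2008) and Yoshimori and Lahiri (2014) construct intervals with coverage error $O(k^{-3/2})$. Datta, Rao and Smith (2005) and Sen, Hirose and Lahiri (2025) derive area-specific matching priors. Armstrong, Kolesár and Plagborg-Møller (2022) obtain asymptotic coverage without normality of the random effects.

The finite-sample results are of a different kind. He (1992) recenters the usual interval under equal variances, and Burris and Hoff (2020) invert tests to obtain exact area-specific intervals. Neither approach gives ordinary posterior intervals. Müller and Norets (2016) and Duanmu, Roy and Smith (2020) prove that coverage-inducing priors exist on finite or compact parameter spaces, by fixed-point arguments that do not give their form.

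We show that the flat hyper-prior does not meet Morris's requirement, and that a simple conjugate modification does, for all designs at once. To our knowledge, this is the first finite-sample coverage guarantee for hierarchical Bayes intervals in this model.

Section 2 specifies the model, and Section 3 reduces it to a canonical form. Section 4 contains the coverage theorems. Section 5 considers examples, including Poisson and Binomial data, and Section 6 discusses limitations. The supporting proofs are in the appendices.

## 2. Hierarchical modeling structure

### 2.1. Normal-Normal model

For $j=1,\dots,k$, independently,
$$y_j\mid\mu_j\sim \mathrm{Normal}(\mu_j,V_j),\qquad \mu_j\mid\beta,A\sim\mathrm{Normal}(x_j^\top\beta,A).$$
The variances $V_j>0$ are known, and $\beta\in\mathbf R^m$ and $A\ge0$ are unknown. The covariate matrix $X$ has rank $m\ge0$. A *design* is a choice of $(k,X,V_1,\dots,V_k)$. We write $L=\max_jV_j$ and $N=k-m$, and we assume $N\ge3$.

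### 2.2. Hyper-prior distribution

For a constant $C\ge0$, we use the hyper-prior
$$\exp(-b_0/A)\,dA\,d\beta,\qquad b_0=CL. \tag{1}$$
The flat hyper-prior is the case $C=0$. For every $C$, the posterior is proper exactly when $N\ge3$. The family is conjugate, since $A\mid\mu,\beta$ is distributed as $(|\mu-X\beta|^2+2b_0)/\chi^2_{k-2}$. Priors that avoid $A=0$ have been recommended for other reasons, for example by Chung et al. (2013).

### 2.3. Interval estimates

The target is any linear combination $a^\top\mu$, such as one random effect or the difference of two. We scale it so that $\sum a_j^2V_j=1$. Fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$. The *direct interval* is $a^\top y\pm z$. We study two posterior intervals:

- the *equal-tailed interval* of posterior probability $1-\alpha$, for which we set $\iota=1$ and $\gamma=1$;
- the *moment interval* used by Morris, the posterior mean plus or minus $z$ posterior standard deviations, for which we set $\iota=0$ and $\gamma=(1+z^2)/4$.

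All results apply to both. The coverage probability $\mathrm{CP}(A)$ is computed over both levels of the model at fixed $(\beta,A)$. As the next section shows, it does not depend on $\beta$.

## 3. The inferential model

Choose a $k\times N$ matrix $U$ with orthonormal columns such that $U^\top X=0$ and $U^\top\mathrm{diag}(V)U=\mathrm{diag}(\lambda)$. Then $0<\lambda_j\le L$. Put
$$\xi=U^\top y,\qquad e=a^\top(y-\mu),\qquad g=\mathrm{Cov}(\xi,e)=U^\top\mathrm{diag}(V)a.$$
The pair $(\xi,e)$ is jointly Gaussian, $e$ is standard Normal, and $\xi_j=(A+\lambda_j)^{1/2}Z_j$ with independent standard Normal $Z_j$. Its covariance matrix at $A=0$ is positive semidefinite, so $\sum g_j^2/\lambda_j\le1$ and $|g|^2\le L$. An interval for $a^\top\mu$ is equivalent to an interval for $e$.

We reserve $A$ for the true variance and write $b$ for a value considered by the posterior. Define
$$R_j(b)=\frac1{b+\lambda_j},\qquad w_j(b)=bR_j(b),\qquad B_j(b)=1-w_j(b),\qquad r_j(b)=(A+\lambda_j)R_j(b).$$
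The least squares estimate of $\beta$ has a location-family distribution, so integrating over $\beta$ amounts to discarding that estimate. Let $p_b$ be the density of $\xi$ when $A=b$. The posterior density of $b$ is then $p_b(\xi)\exp(-b_0/b)/f(\xi)$, where $f(\xi)$ is the normalizing integral. Given $b$, the posterior of $e$ is Normal with mean and variance
$$\hat e_b=\sum_jg_j\xi_jR_j(b),\qquad\sigma_b^2=1-\sum_jg_j^2R_j(b).$$
If $g=0$, both intervals equal the direct interval and have exact coverage. We call the target *shrunken* if $g\neq0$.

Four summaries of the design will be needed. With all terms evaluated at $b$, they are
$$n(b)=\tfrac12\sum w_j^2,\qquad \eta(b)=\frac{\sum g_j^2w_jR_j}{\sigma_b^2},\qquad B_g=\frac{\sum g_j^2R_j^2B_j}{\sum g_j^2R_j^2},\qquad B_n=\frac{\sum w_j^2B_j}{\sum w_j^2}.$$
Here $n(b)$ is the Fisher information for $\log b$, and $\eta(b)=d\log\sigma_b^2/d\log b$. Since $\sigma_b^2\ge\sum g_j^2w_j/\lambda_j$ and $R_j=B_j/\lambda_j$, the Cauchy–Schwarz inequality gives $\eta\le B_g$. Thus
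$$\eta\le B_g\le\frac L{b+L},\qquad B_n\le\frac L{b+L},\qquad\sigma_b^2(1+\eta)\le1. \tag{2}$$

In what follows, $\mathrm E$ refers to drawing $(\xi,e)$ under the true $A$ and then drawing $b$ from its posterior. That posterior depends only on the $|\xi_j|$. Given these magnitudes and $b$, the signs of the $\xi_j$ are therefore independent and symmetric.

We record four identities. Write $\partial_g$ for the derivative in $\xi$ along $g$. First, the posterior moment generating function of $e$ is
$$s\mapsto\exp(s^2/2)\,f(\xi-sg)/f(\xi). \tag{3}$$
So the posterior mean is $\hat e=-\partial_g\log f$, and the posterior variance is $\hat s^2=1+\partial_g^2\log f$.

Second, Stein's (1981) identity $\mathrm E(e\hat e)=\mathrm E(\partial_g\hat e)$ and the symmetry of signs give
$$\mathrm E\hat s^2-\mathrm E(e-\hat e)^2=-\mathrm E\frac{\partial_g^2f}f=\sum_jg_j^2J_j,\qquad J_j=-\mathrm E\frac{\partial_j^2f}{f}=\mathrm E\{R_j(b)-Z_j^2r_j(b)R_j(b)\}. \tag{4}$$

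Third, the heat equation $\nabla^2p_b=2\,\partial p_b/\partial b$ and an integration by parts give
$$\sum_jJ_j=2b_0\,\mathrm E(b^{-2})\quad\text{if }C>0,\qquad\sum_jJ_j=2\,\mathrm E\{p_0(\xi)/f(\xi)\}\quad\text{if }C=0. \tag{5}$$

Fourth, for a bounded function $h(b)$ we have $\partial\,\mathrm E(h\mid\xi)/\partial Z_j=-Z_j\mathrm{Cov}(h,r_j\mid\xi)$. Apply Stein's identity to $\mathrm E(Z_j^2Z_l^2h)$, once in $Z_j$ and once in $Z_l$, and subtract. For $j\ne l$ this gives
$$\mathrm E\{(Z_j^2-Z_l^2)h\}=-\mathrm E\{Z_j^2Z_l^2\,\mathrm{Cov}(h,r_j-r_l\mid\xi)\},\qquad r_j-r_l=(\lambda_j-\lambda_l)(b-A)R_jR_l. \tag{6}$$

## 4. Frequency coverage evaluations

### 4.1. The flat hyper-prior

Let $\mathrm{CP}_i$ be the coverage for $\mu_i$, and let $h_i$ be the least squares leverage of group $i$.

**Theorem 1.** *Let $C=0$.*

*(a) For every design with $N\ge5$, as $A\to\infty$,*
$$\sum_{i=1}^k\frac{\mathrm{CP}_i(A)-(1-\alpha)}{V_i}=-\frac{z\phi(z)K_N}{A^2}\sum_{i=1}^kV_i(1-h_i)^2+o(A^{-2}),$$
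*where*
$$K_N=\frac{2(N-2)^2}{N(N+2)(N-4)}\ \text{ if }\iota=1,\qquad K_N=\frac{(N-2)\{(N+4)z^2+N-4\}}{2N(N+2)(N-4)}\ \text{ if }\iota=0.$$
*In particular, for every sufficiently large $A$, some random effect is undercovered.*

*(b) With equal variances and $m=0$, $\ \limsup_{k\to\infty}\inf_A\mathrm{CP}_1(A)<1-\alpha$.*

The proof is in Appendix F. Part (b) shows that adding groups does not remove the defect.

### 4.2. A guarantee for all designs

**Theorem 2.** *There is a constant $C_0$, depending only on $\alpha$, such that the following hold for every $C\ge C_0$. For every design with $k\ge m+3$, every shrunken target, every $\beta$ and every $A\ge0$:*

*(a) the coverage probability exceeds $1-\alpha$;*

*(b) the expected length is smaller than the length of the direct interval.*

*Moreover, fix $C\ge1$ and $\epsilon>0$. As $N\to\infty$, the expected length is at most $\{1+O(N^{-1})\}\,2z\sigma_A$, uniformly over designs, targets and $A\ge\epsilon L$. Here $2z\sigma_A$ is the length of the oracle interval that knows $A$.*

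No condition is placed on the leverages or on the ratios of the $V_j$.

**Theorem 3.** *Let $C_*=\max(2,\gamma)$.*

*(a) For every $C_1>C_*$ there is $N_0=N_0(\alpha,C_1)$ such that conclusions (a) and (b) of Theorem 2 hold for all $C\ge C_1$ and all designs with $N\ge N_0$.*

*(b) If $0<C<C_*$, then for every sufficiently large $k$ there are a design and a value of $A$ for which $\mu_1$ is undercovered.*

Thus $C_*=2$ for equal-tailed intervals at every level, and for moment intervals at levels up to 99.1%.

### 4.3. Three regimes

The true $A$ may be zero, or so small that the data say little about it. We therefore expand around the point where the hyper-prior and the expected likelihood balance. For $C>0$, let $b_*>A$ solve
$$n(b_*)(1-A/b_*)=1+b_0/b_*. \tag{7}$$
The solution exists and is unique. On $b>A$ the left side increases from 0 to $N/2>1$, while the right side decreases to 1. Put
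$$n_*=n(b_*),\qquad\rho=b_0/b_*,\qquad\theta=1-A/b_*=(1+\rho)/n_*\in(0,1].$$
In particular $n_*>\rho$: wherever the hyper-prior is strong, the information is large. If $C\ge c_0>0$, then $L/b_*\le n_*/c_0$, and hence
$$2n_*\le N\le2n_*(1+n_*/c_0)^2. \tag{8}$$
So $n_*\to\infty$ as $N\to\infty$, uniformly over designs and $A$.

The next three propositions concern shrunken targets. They are proved in Appendices C, D and E.

**Proposition 1 (strong hyper-prior).** *Let $C\ge c_0>0$. There are $n_0$ and $M$, depending only on $(\alpha,c_0)$, with two properties. If $n_*\ge n_0$, the expected length is $2z\sigma_{b_*}\{1+O(\eta(b_*)/n_*)\}$ and is less than $2z$. If $\rho\ge M$, then $\mathrm{CP}(A)>1-\alpha$.*

**Proposition 2 (many groups).** *Let $C\ge c_0>0$ and $b_0\le M'A$. For all sufficiently large $N$,*
$$\mathrm{CP}(A)-(1-\alpha)=z\phi(z)\frac{\eta}{n}\left\{\frac{b_0}A-\gamma\eta+2B_g-2B_n+O\Big(N^{-1/4}\frac{b_0}A\Big)\right\}, \tag{9}$$
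*where $\eta,n,B_g,B_n$ are evaluated at $A$. The threshold for $N$ and the implied constant depend only on $(\alpha,c_0,M')$.*

**Proposition 3 (few groups).** *For every $N_0$, conclusions (a) and (b) of Theorem 2 hold for all designs with $3\le N\le N_0$, once $C$ exceeds a constant depending only on $(\alpha,N_0)$.*

*Proof of Theorem 3.* (a) Take $c_0=1$. By (8), $n_*\ge\max\{n_0,2(1+M)\}$ for large $N$. Proposition 1 then gives the length claim, and it gives the coverage claim when $\rho\ge M$.

If $\rho<M$, then $\theta\le1/2$, so $b_0\le2MA$ and Proposition 2 applies. By (2),
$$-\gamma\eta+2B_g-2B_n\ge(2-\gamma)B_g-2B_n\ge-C_*L/A.$$
The expression in braces in (9) is therefore at least $(b_0/A)\{1-C_*/C_1-O(N^{-1/4})\}$, which is positive for large $N$.

(b) Take $m=0$, $V_1\le1$ and $V_2=\dots=V_k=1$. For the target $\mu_1$ we have $\eta=B_g=V_1/(A+V_1)$. As $k\to\infty$ with $A$ fixed, the expression in braces tends to
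$$\frac CA+\frac{(2-\gamma)V_1}{A+V_1}-\frac2{A+1}.$$
If $C<2$, this is negative for small $V_1$ and large $A$. If $C<\gamma$, it is negative for $V_1=1$ and large $A$. ∎

*Proof of Theorem 2.* Apply Theorem 3(a) with $C_1=C_*+1$, and apply Proposition 3 with the resulting $N_0$. This proves (a) and (b).

If $A\ge\epsilon L$, then $n_*\ge n(A)\ge(N/2)\{\epsilon/(1+\epsilon)\}^2$, so $\theta=O(1/N)$. Since $\eta\le1$, we have $\sigma_{b_*}^2/\sigma_A^2\le b_*/A=1/(1-\theta)$. Proposition 1 now gives the last claim. ∎

## 5. Examples

### 5.1. Gaussian data with eight schools

The eight schools design analyzed by Tak, Kelly and Morris has $k=8$ and $m=1$, so Theorem 1(a) applies. For 95% equal-tailed intervals, $z\phi(z)K_7\approx0.03$. At shrinkage factors near 0.05, the leading term of the average coverage error is therefore about $10^{-4}$ or less. A deficit of that size is easily missed by simulation. Under (1) with $C\ge C_0$, each of the eight school effects and each of their 28 differences has at least nominal coverage at every $(\beta,A)$.

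### 5.2. Poisson and Binomial data

Rgbp also fits Poisson-Gamma and Binomial-Beta models with a second-level precision $r>0$. For equal-tailed intervals, neither model has an analogue of Theorem 2(a), under any hyper-prior. We count a data set with an improper posterior as a miss.

In the Binomial model the sample space is finite, so all the intervals lie in one compact subset of $(0,1)$. As $r\to0$, the Beta distribution of the random effect concentrates near $\{0,1\}$, and the coverage tends to zero.

In the Poisson model, as $r\to0$, all counts are zero with probability tending to one, and the random effect tends to zero in probability. The lower limit for the all-zero data set is positive, so the coverage again tends to zero.

## 6. Discussion

In the Gaussian model, a fully Bayesian analysis can meet Morris's coverage requirement for every design and every hyper-parameter value. The hyper-prior that achieves this keeps the flat tail, the conjugacy and the range of posterior propriety of the harmonic prior.

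Three limitations remain. We have not computed $C_0(\alpha)$ or $N_0(\alpha,C_1)$, so the theorems do not certify a particular numerical $C$ at a particular $k$. We do not know whether $C=2$ suffices for equal-tailed intervals at all $k\ge m+3$. Finally, the results concern exact posterior intervals, and not the approximations by adjustment for density maximization that Rgbp computes.

## Appendix A. Two Gaussian lemmas

Throughout the appendices, $c$ and $K$ are positive constants that may change from line to line. We write $x\lesssim y$ for $x\le Ky$. Constants depend only on the quantities allowed in the statement being proved.

Consider a mixture of $\mathrm{Normal}(\delta,1+v)$ distributions, where $(\delta,v)$ is random and $v>-1$. Let its first four cumulants be $\kappa_1,1+\kappa_2,\kappa_3,\kappa_4$. Let $q_-<q_+$ be the endpoints of its equal-tailed or moment interval. Put
$$G=\mathrm E(\delta^2+v^2),\qquad\varepsilon=\{\mathrm E(|\delta|^5+|v|^{5/2})\}^{1/5}.$$

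**Lemma 1.** *(a) If $G\le c$, then $q_\pm=\pm z+\mathrm E(\delta\pm zv/2)+O(G)$. For all $G$, $\ q_+-q_-=2z+z\mathrm Ev+O(G)$.*

*(b) We have $\kappa_i=O(\varepsilon^i)$ for $i\le4$. If $\varepsilon\le c$, then*
$$q_\pm=\kappa_1+\iota\frac{z^2-1}6\kappa_3\pm\Big\{z+\frac z2\kappa_2-\frac z8\kappa_2^2+\iota\frac{z^3-3z}{24}\kappa_4\Big\}+O(\varepsilon^5). \tag{10}$$
*For all $\varepsilon$,*
$$\Phi(q_+)-\Phi(q_-)=1-\alpha+z\phi(z)(\kappa_2-\kappa_1^2+Q)+O\{\varepsilon^4\min(\varepsilon,1)\}, \tag{11}$$
*where*
$$Q=-\frac{1+z^2}4\kappa_2^2+\frac{z^2-1}2\kappa_2\kappa_1^2-\frac{z^2-3}{12}\kappa_1^4+\iota\Big(\frac{z^2-3}{12}\kappa_4-\frac{z^2-1}3\kappa_1\kappa_3\Big).$$

*Proof.* For $|x|\le z+1$, Taylor's theorem gives
$$\Phi\Big(\frac{x-\delta}{\sqrt{1+v}}\Big)=\Phi(x)-\phi(x)\sum_{i=1}^4\frac{a_i\,\mathrm{He}_{i-1}(x)}{i!}+O(|\delta|^5+|v|^{5/2}).$$
Here the $\mathrm{He}_i$ are Hermite polynomials and $\sum_{i\ge0}a_is^i/i!=\exp(\delta s+vs^2/2)$. The same left side also equals $\Phi(x)-\phi(x)(\delta+xv/2)+O(\delta^2+v^2)$. Both error bounds hold trivially when $|\delta|+|v|>1/2$.

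Average over $(\delta,v)$. When $G$ or $\varepsilon$ is small, the corresponding approximation has slope bounded below near $\pm z$, so it can be inverted with an error of the same order. The first-order expansion gives the endpoints in (a). The fourth-order expansion gives the Cornish–Fisher formula
$$q_\pm=\kappa_1+\sqrt{1+\kappa_2}\,\{\pm z+(z^2-1)\kappa_3/6\pm(z^3-3z)\kappa_4/24\}+O(\varepsilon^5),$$
which is (10). For moment intervals, expand $\kappa_1\pm z\sqrt{1+\kappa_2}$ directly. When $G>c$, Chebyshev's inequality gives $q_+-q_-\lesssim1+\sqrt G\lesssim G$, which completes (a).

An interval with center $x=O(\varepsilon)$ and half-width $z+d$, where $d=O(\varepsilon^2)$, has standard Normal probability
$$1-\alpha+\phi(z)\{2d-z(d^2+x^2)+(z^2-1)dx^2-(z^3-3z)x^4/12\}+O(\varepsilon^6). \tag{12}$$
Substituting (10) proves (11) for $\varepsilon\le c$. For $\varepsilon>c$, every term in (11) is $O(\varepsilon^4)$. ∎

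The next lemma is a simple instance of the method of Stein (1972).

**Lemma 2.** *If $Z$ is standard Normal and $t$ is continuously differentiable, then*
$$|\mathrm P\{Z\le t(Z)\}-\mathrm E\Phi(t(Z))|\le\mathrm E|t'(Z)|.$$

*Proof.* Write $t=t(x)$. The function $\Phi(\min(x,t))-\Phi(x)\Phi(t)$ is locally Lipschitz and vanishes as $x\to\pm\infty$. Its derivative is, almost everywhere,
$$\phi(x)\{1_{x\le t}-\Phi(t)\}+t'\phi(t)\{1_{x>t}-\Phi(x)\}.$$
Monotonicity of Mills' ratio gives $\phi(t)|1_{x>t}-\Phi(x)|\le\phi(x)$. Integrating over $x$ proves the claim. ∎

## Appendix B. The posterior of the second-level variance

Assume $C\ge c_0>0$. Put $D=2b_0+|\xi|^2$ and $t=D/b$.

**Lemma 3.** *The posterior density of $t$ is at most $K^Nt^{N/2-2}\exp(-c\sqrt t)$. Consequently, for each $p\ge1$:*

- *$\mathrm E(t^p\mid\xi)\lesssim N^{3p}$;*
- *$\mathrm E(t^{-p}\mid\xi)\lesssim1$ if $N\ge2p+4$;*
- *if $N$ is bounded, the posterior median of $t$ is bounded away from zero.*

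*Proof.* The unnormalized posterior density of $b$ is $\prod R_j^{1/2}\exp(-F)$, where $F=b_0/b+\frac12\sum\xi_j^2R_j$. On $[D,2D]$ we have $F\le1/2$ and $b+\lambda_j\le KD$. So the normalizing integral is at least $K^{-N}D^{1-N/2}$.

For an upper bound, use $\prod R_j^{1/2}\le b^{-N/2}$. If $b\ge L$, then $F\ge t/4\ge\sqrt t-1$. If $b<L$, then $F\ge b_0/(2b)+D/(4L)\ge\sqrt{Ct/2}$. Changing variables to $t$ gives the density bound.

For the positive moments, split the integral at a large multiple of $N^3$. For the negative moments, split it at $K^{-2}$. The last claim follows because the density bound is integrable at zero. ∎

Write $W=O_*(x)$ if, for each fixed $p$, $(\mathrm E|W|^p)^{1/p}\lesssim x$ whenever $n_*$ exceeds a threshold depending on $p$. Such bounds can be multiplied, and they are preserved by conditional expectation. Only finitely many $p$ are needed in the applications.

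Put $u=\log(b/b_*)$ and $\bar u=\exp|u|-1$. With $w_j=w_j(b_*)$, also put
$$S=\tfrac12\sum w_j(1-\theta w_j)(Z_j^2-1),\qquad H=n_*-1+\theta\sum w_j^2(1-w_j).$$
Then $n_*-1\le H\le n_*+1+2\rho$.

**Lemma 4.** *Uniformly over designs and $A\ge0$,*
$$\bar u=O_*(n_*^{-1/2}),\qquad\mathrm E(u\mid\xi)=S/H+O_*(n_*^{-1}),\qquad\mathrm{Var}(u\mid\xi)=1/H+O_*(n_*^{-3/2}).$$

*Proof.* Let $\Lambda$ be the log posterior density of $u$. Then $\Lambda'(u)=\psi(u)+S(u)$, where
$$\psi(u)=1+b_0/b-n(b)(1-A/b),\qquad S(u)=\tfrac12\sum w_j(b)r_j(b)(Z_j^2-1).$$
We have $\psi(0)=0$, $\psi'(0)=-H$ and $S(0)=S$. By (7),
$$\psi(u)=(1+b_0/b)\Big\{1-\frac{n(b)}{n_*}\Big\}+\frac{n(b)}{n_*}(n_*-1)\{\exp(-u)-1\}.$$
Both terms have the sign of $-u$. For $n_*\ge2$, it follows that
$$-\mathrm{sign}(u)\psi(u)\ge\tfrac12n(b)\,|\exp(-u)-1|. \tag{13}$$
We will also use $\|\sum a_j(Z_j^2-1)\|_p\lesssim(\sum a_j^2)^{1/2}$.

*Step 1: $|u|\le1$.* On this range $n(b)$ is comparable with $n_*$, and $|\psi''|\lesssim n_*$. The coefficients $w_jr_j$ and their first two derivatives in $u$ are $O(w_j(b_*))$. Bounding a supremum by a value plus the integral of a derivative shows that
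$$Y=n_*^{-1/2}\sup_{|u|\le1}\{|S(u)|+|S'(u)|\}$$
has bounded moments of every order. By (13), there is $c_1>0$ such that
$$-\mathrm{sign}(u)\Lambda'(u)\ge c_1n_*|u|-Y\sqrt{n_*}\qquad(|u|\le1). \tag{14}$$
Beyond $|u|=(1+Y)/(c_1\sqrt{n_*})$, the density thus decreases at exponential rate at least $\sqrt{n_*}$ on this range. Hence $\mathrm E(|u|^p1_{|u|\le1}\mid\xi)\lesssim(1+Y)^pn_*^{-p/2}$.

*Step 2: $1\le|u|\le\sqrt{n_*}$.* If $A\le2b$, then $r_j\le2$, so $\|S(u)\|_p\lesssim\sqrt{n(b)}$. By (13),
$$-\mathrm{sign}(u)\Lambda'(u)\ge n(b)/4-|S(u)|\ge-S(u)^2/n(b).$$
If $A>2b$, then $u<0$. For fixed $Z$ and $b$, $\Lambda'$ increases with $A$. Replacing $A$ by $2b$ gives $\Lambda'\ge n(b)+\tilde S(u)\ge-\tilde S(u)^2/n(b)$, where $\|\tilde S(u)\|_p\lesssim\sqrt{n(b)}$.

Integrate these bounds over the present range. The total amount by which $\Lambda$ can rise, moving outward from $\pm1$, is at most a variable $Y_1$ with $\|Y_1\|_p\lesssim\sqrt{n_*}$ for every $p$.

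Except with probability $O(n_*^{-P})$ for every $P$, we have $Y\le c_1\sqrt{n_*}/4$ and $Y_1\le c_1n_*/32$. On that event, (14) gives $\Lambda(\pm1)\le\Lambda(\pm s)-c_1n_*/16$ for all $s\in[1/2,3/4]$. The posterior density is then at most $4\exp(-c_1n_*/32)$ throughout the present range.

*Step 3: the tails.* For $n_*\ge4$, either $\rho\ge1$ or $\theta\le1/2$. Therefore
$$\min(2,|Z|^2/2)\le D/b_*\lesssim n_*(1+|Z|^2).$$
Since $\exp u=(D/b_*)/t$, Lemma 3 and (8) show that $\mathrm E\exp(p|u|)$ is at most polynomial in $n_*$, once $n_*\ge p+4$. Markov's inequality for $|u|>\sqrt{n_*}$, together with Step 2, gives $\mathrm P(|u|>1)=O(n_*^{-P})$ for every $P$. The Cauchy–Schwarz inequality and Step 1 now give $\bar u=O_*(n_*^{-1/2})$.

*Step 4: two moments.* On $[-1,1]$ we have $\Lambda'(u)=S-Hu+O(n_*u^2+Y\sqrt{n_*}|u|)$. Let $\chi$ be a smooth function supported there and equal to 1 near zero. Use $\mathrm E(h\Lambda'+h'\mid\xi)=0$ with $h=\chi$ and with $h=u\chi$. Since $|1-\chi|+|\chi'|\lesssim\min(|u|,u^2)$, we obtain
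$$S-H\,\mathrm E(u\mid\xi)=O_*(1),\qquad1+S\,\mathrm E(u\mid\xi)-H\,\mathrm E(u^2\mid\xi)=O_*(n_*^{-1/2}).$$
These give the last two claims. ∎

We will standardize $e$ at a reference value $b^\circ\ge A$. The posterior of $(e-\hat e_{b^\circ})/\sigma_{b^\circ}$ is a mixture as in Lemma 1, with
$$\delta=\frac{\sum g_j\xi_j\{R_j(b)-R_j(b^\circ)\}}{\sigma_{b^\circ}},\qquad v=\frac{\sum g_j^2\{R_j(b^\circ)-R_j(b)\}}{\sigma^2_{b^\circ}}. \tag{15}$$
Now let $u=\log(b/b^\circ)$ and $\eta=\eta(b^\circ)$. The ratio $\{R_j(b^\circ)-R_j(b)\}/\{w_j(b^\circ)R_j(b^\circ)\}$ lies between $1-\exp(-u)$ and $\exp(u)-1$. So it is bounded by $\bar u$ and equals $u+O(\bar u^2)$.

Given $b$ and the $|\xi_j|$, the variable $\delta$ is a Rademacher sum. Because $\xi_j^2R_j(b^\circ)\le Z_j^2$, its conditional variance is at most $\bar u^2\sum g_j^2w_j(b^\circ)R_j(b^\circ)Z_j^2/\sigma_{b^\circ}^2$. Whenever $\bar u=O_*(n_*^{-1/2})$, Khintchine's and Minkowski's inequalities therefore give
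$$\mathrm E\delta=0,\qquad\delta=O_*(\sqrt{\eta/n_*}),\qquad v=\eta u+O_*(\eta/n_*). \tag{16}$$

## Appendix C. Proof of Proposition 1

Take $b^\circ=b_*$, and evaluate $w_j,\sigma,\eta$ there. Lemma 4 gives $\mathrm Eu=O(1/n_*)$. By (16), $\mathrm Ev$ and $\mathrm EG$ are $O(\eta/n_*)$, where $G=\mathrm E(\delta^2+v^2\mid\xi)$. Lemma 1(a) gives the formula for the expected length. By (2), $\sigma\le(1+\eta)^{-1/2}$, so the expected length is less than $2z$ for large $n_*$.

For the coverage, put $T=(e-\hat e_{b_*})/\sigma$. Since $1-r_j(b_*)=\theta w_j$,
$$\tau^2=\mathrm{Var}(T)=1-\theta\eta,\qquad d_j=\mathrm{Cov}(\xi_j,T)=\theta g_jw_j/\sigma.$$
By symmetry it suffices to prove $\mathrm P(T>q_+)<\alpha/2$.

Let $h=\delta+zv/2-K(\delta^2+v^2)$ and $\bar h=\mathrm E(h\mid\xi)$. For a suitable $K$, Lemma 1(a) gives $q_+\ge z+\bar h$ on the event $G\le c$. Moreover,
$$\mathrm P(G>c)+|\mathrm E\bar h|+\mathrm E\bar h^2\lesssim\eta/n_*.$$
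If $\tau^2<1/2$, then $\mathrm P(T>q_+)\le1-\Phi(0.9\sqrt2\,z)+O(1/n_*)$. This is less than $\alpha/2$ for large $n_*$.

Suppose $\tau^2\ge1/2$. Write $\xi=\xi^\perp+dT/\tau^2$, with $\xi^\perp$ independent of $T$. Differentiating the posterior along $d$ gives
$$\partial_d\bar h=\mathrm E\{(1-2K\delta)\,\partial_d\delta\mid\xi\}-\mathrm{Cov}\Big(h,\ \sum d_j\xi_j\{R_j(b)-R_j(b_*)\}\ \Big|\ \xi\Big).$$
Here $|\partial_d\delta|\le\theta\eta\bar u$. The sum inside the covariance is $O_*(\theta\sqrt{\eta/n_*})$, by the argument for (16), and $h=O_*(\sqrt{\eta/n_*})$. Thus $\mathrm E|\partial_d\bar h|\lesssim\theta\eta/\sqrt{n_*}$.

Apply Lemma 2 to $T/\tau$, conditionally on $\xi^\perp$, and then expand $\Phi\{(z+\bar h)/\tau\}$ in $\bar h$. This gives
$$\mathrm P(T>q_+)\le1-\Phi(z/\tau)+O\Big(\frac\eta{n_*}+\frac{\theta\eta}{\sqrt{n_*}}\Big)\le\frac\alpha2-\theta\eta\Big\{c-O\Big(\frac1{1+\rho}+\frac1{\sqrt{n_*}}\Big)\Big\}.$$
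Since $n_*>\rho$, the expression in braces is positive when $\rho\ge M$ and $M$ is large enough. ∎

## Appendix D. Proof of Proposition 2

The assumptions give $A\ge c_0L/M'$. Hence $n=n(A)$ is comparable with $N$. Also $\rho=O(1)$, $\theta=O(1/N)$, and both $n_*$ and $H$ equal $n+O(1)$.

Take $b^\circ=A$ and $u=\log(b/A)$, which differs from $\log(b/b_*)$ by $O(1/N)$. The conclusions of Lemma 4 and (16) hold for this $u$. Both $\mathrm ES^2$ and $\mathrm E(Z_l^2S^2)$ equal $n+O(1)$. Therefore, with errors $O(N^{-3/2})$,
$$\mathrm E\{\mathrm E(u\mid\xi)^2\}=\frac1n,\qquad\mathrm Eu^2=\frac2n,\qquad\mathrm E(Z_l^2u^2)=\frac2n,\qquad\mathrm E\{Z_j^2Z_l^2\mathrm{Var}(u\mid\xi)\}=\frac1n\quad(j\ne l). \tag{17}$$

Under the true model, $(e-\hat e_A)/\sigma_A$ is standard Normal and independent of $\xi$. So $\mathrm{CP}(A)$ is the expectation of (11). By (16), $\mathrm E\varepsilon^5\lesssim\eta^2N^{-5/4}$, and
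$$\kappa_1=O_*(\sqrt{\eta/N}),\qquad\kappa_2=\eta\,\mathrm E(u\mid\xi)+O_*(\eta/N),$$
$$\kappa_3=O_*(\eta^{3/2}/N),\qquad\kappa_4=3\eta^2\mathrm{Var}(u\mid\xi)+O_*(\eta^2N^{-3/2}).$$
It follows that $\mathrm EQ=-\gamma\eta^2/n+O(\eta^2N^{-3/2})$. By (4),
$$\mathrm E(\kappa_2-\kappa_1^2)=\sum g_j^2J_j/\sigma_A^2. \tag{18}$$

It remains to evaluate $\tilde J_j=(A+\lambda_j)^2J_j$. Put $\Delta=b-A$. Since $(A+\lambda_j)(1-r_j)=\Delta r_j$ and $\mathrm EZ_j^2=1$,
$$\tilde J_j=\mathrm E[\Delta\{Z_j^2(r_j+r_j^2)-r_j\}].$$
For $j\ne l$, (6) gives the exact identity
$$\tilde J_j-\tilde J_l=(\lambda_j-\lambda_l)\,\mathrm E\Big[\Delta^2R_jR_l\{Z_l^2(1+r_j+r_l)-1\}-Z_j^2Z_l^2\,\mathrm{Cov}\{\Delta(r_j+r_j^2),\ \Delta R_jR_l\mid\xi\}\Big].$$
Substitute $\Delta=A\{u+O(\bar u^2)\}$, $r_j=1+O(\bar u)$ and $R_j(b)=R_j(A)\{1+O(\bar u)\}$. By (17), the expectation equals $w_jw_l\{4/n-2/n+O(N^{-3/2})\}$, where $w_j$ and $B_j$ are now evaluated at $A$. Since $(\lambda_j-\lambda_l)w_jw_l=A(B_j-B_l)$,
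$$\tilde J_j-\tilde J_l=\frac{2A}n(B_j-B_l)\{1+O(N^{-1/2})\}.$$

By (5), the average of the $\tilde J_l$ with weights $w_l^2/(2n)$ is
$$b_0A^2\mathrm E(b^{-2})/n=(b_0/n)\{1+O(N^{-1/2})\}.$$
Each $B_j$, and also $\eta$, is at most $L/A\le b_0/(c_0A)$. Hence
$$\tilde J_j=\frac An\Big\{\frac{b_0}A+2B_j-2B_n+O\Big(N^{-1/2}\frac{b_0}A\Big)\Big\}.$$
Inserting this in (18) and adding $\mathrm EQ$ proves (9). ∎

## Appendix E. Proof of Proposition 3

Assume $C\ge1$. Constants here depend only on $(\alpha,N_0)$, and by Lemma 3 every posterior moment $\mathrm E(t^p\mid\xi)$ with $p\ge1$ is bounded.

Apply Lemma 1 to $e$ itself, with $\delta=\hat e_b$ and $v=\sigma_b^2-1$. Put $\omega=|g|D^{-1/2}$, so that $\omega\le(2C)^{-1/2}$. Since $|\delta|\le\omega t$ and $|v|\le\omega^2t$, we have $\varepsilon\lesssim\omega$. By (3), $\kappa_i=(-\partial_g)^i\log f$, and therefore $\partial_g\kappa_i=-\kappa_{i+1}$.

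*Step 1: expansion of the coverage.* Write $\xi=\xi^\circ+ge$, where $\xi^\circ$ is independent of $e$, and put $\omega_\circ=\omega(\xi^\circ)$. Because $\sqrt D$ is 1-Lipschitz in $\xi$, the ratio $\omega/\omega_\circ$ lies between $(1+|e|)^{-1}$ and $1+|e|$. In particular $\mathrm E\omega_\circ^4\lesssim\mathrm E\omega^4$.

For large $C$, both endpoints are within 1 of $\pm z$, so only $|e|\le z+1$ matters. On this range, (10) and Taylor's theorem give
$$q_\pm=\pm z+\kappa_1+(\pm z/2-e)\kappa_2+\{e^2/2\mp ze/2+\iota(z^2-1)/6\}\kappa_3+O(\omega_\circ^4),$$
with the cumulants evaluated at $\xi^\circ$. Apart from its remainder, the right side has slope $O(\omega_\circ^2)$ in $e$. Solving for $e$ shows that the coverage event agrees with an interval, up to errors $O(\omega_\circ^4)$ at each end. The endpoints of that interval are
$$\kappa_1-\kappa_1\kappa_2+\iota(z^2-1)\kappa_3/6\ \pm\ (z-z\kappa_2/2).$$
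By (12), the coverage given $\xi^\circ$ is $1-\alpha-z\phi(z)(\kappa_2+\kappa_1^2)+O(\omega_\circ^4)$.

The function $\kappa_2+\kappa_1^2=\partial_g^2f/f$ has second derivative $O(\omega^4)$ along $g$, and $\mathrm E(e\mid\xi^\circ)=0$. Replacing $\xi^\circ$ by $\xi$ therefore changes its expectation by $O(\mathrm E\omega^4)$. By (4),
$$\mathrm{CP}(A)=1-\alpha+z\phi(z)\sum g_j^2J_j+O\{|g|^2L\,\mathrm E(D^{-2})\}. \tag{19}$$

*Step 2: the leading term.* By (4) and (6), for $j\ne l$,
$$J_j-J_l=\mathrm E\{R_j-R_l-Z_l^2(r_jR_j-r_lR_l)\}+\mathrm E\{Z_j^2Z_l^2\,\mathrm{Cov}(r_jR_j,\,r_j-r_l\mid\xi)\}.$$
We have $R_j\le t/D$, $\ Z_j^2r_j\le t$ and $|R_j-R_l|\le Lt^2/D^2$. Also
$$Z_l^2|r_j-r_l|\le LR_jZ_l^2|1-r_l|\le Lt(Z_l^2+t)/D.$$
These bounds give $|J_j-J_l|\lesssim L\,\mathrm E\{(1+Z_l^2)D^{-2}\}\le2L\,\mathrm E(D^{-2})$. The last inequality holds because $D$ increases with $Z_l^2$.

By (5) and Lemma 3, $\sum J_j=2b_0\mathrm E(t^2/D^2)\ge cCL\,\mathrm E(D^{-2})$. Hence every $J_j$ is at least $(cC-K)L\,\mathrm E(D^{-2})$. By (19), $\mathrm{CP}(A)>1-\alpha$ for large $C$.

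*Step 3: length.* By (10), the length is $2z+z\kappa_2(\xi)+O(\omega^4)$. Stein's identity and the symmetry of signs give
$$\mathrm E\kappa_2=-\mathrm E\,\partial_g\kappa_1=-\sum g_j^2\,\mathrm E\{Z_j^2R_j(b)\}.$$
Lemma 3 gives $\mathrm E(R_j\mid\xi)\ge c/D$. Moreover,
$$2b_0+A|Z|^2\le D\le2b_0+(A+L)|Z|^2,$$
and $\mathrm E|Z|^{-2}\le1$ because $N\ge3$. It follows that $\mathrm E\kappa_2\le-c|g|^2/(A+b_0)$, whereas
$$\mathrm E\omega^4\le\frac{|g|^2\,\mathrm E(D^{-1})}{2C}\lesssim\frac{|g|^2}{C(A+b_0)}.$$
The expected length is therefore less than $2z$ for large $C$. ∎

## Appendix F. Proof of Theorem 1

(a) Constants may now depend on the design. Use (15) with $b^\circ=A$, so that the coverage is the expectation of (11).

Put $t=(1+|\xi|^2)/(1+b)$, and note that $b+\lambda_j$ is comparable with $1+b$. For $|\xi|\ge1$, the unnormalized posterior density of $t$ on $(0,1+|\xi|^2)$ lies between constant multiples of $t^{N/2-2}\exp(-Kt)$ and $t^{N/2-2}\exp(-ct)$. For $|\xi|<1$, we have $t\le2$. The posterior moments of $t$ are thus bounded uniformly in $\xi$. Since $AR_j(b)\lesssim t/|Z|^2$, we obtain for $A\ge1$
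$$\sqrt A\,\varepsilon\lesssim|Z|+|Z|^{-1}.$$
The fourth power of the right side is integrable when $N\ge5$. This justifies dominated convergence below, and it makes the expected remainder in (11) $o(A^{-2})$.

Fix $Z\ne0$, and put $s=|Z|^2$ and $\nu=N-2$. As $A\to\infty$, the posterior distributions of the $1-AR_j(b)$ converge jointly, with all moments, to a single variable $\ell=1-\chi^2_\nu/s$. Its cumulants are
$$\ell_1=1-\nu/s,\qquad\ell_2=2\nu/s^2,\qquad\ell_3=-8\nu/s^3,\qquad\ell_4=48\nu/s^4.$$
Put $W=-g^\top Z/|g|$. Then $(\sqrt A\,\delta,\,Av)$ converges to $(|g|W\ell,\,|g|^2\ell)$. So $(A/|g|^2)^{i/2}\kappa_i$ converges to $k_i$, where
$$k_1=\ell_1W,\qquad k_2=\ell_1+\ell_2W^2,\qquad k_3=3\ell_2W+\ell_3W^3,\qquad k_4=3\ell_2+6\ell_3W^2+\ell_4W^4.$$

We have $s\sim\chi^2_N$, $\ \mathrm E(W^2\mid s)=s/N$ and $\mathrm E(W^4\mid s)=3s^2/\{N(N+2)\}$. With $p=N-4$, also $\mathrm Es^{-1}=1/\nu$ and $\mathrm Es^{-2}=1/(\nu p)$. These give $\mathrm E(k_2-k_1^2)=0$ and the following values.

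| Variable | $k_2^2$ | $k_2k_1^2$ | $k_1^4$ | $k_4$ | $k_1k_3$ |
|---|---|---|---|---|---|
| $N(N+2)$ times its mean | $2p+24+24/p$ | $8$ | $36+24/p$ | $6p+12$ | $-12-24/p$ |

Substitution in $Q$ gives $A^2\,\mathrm EQ\to-K_N|g|^4$. Also $\mathrm E(\kappa_2-\kappa_1^2)=o(1/A)$ and $\sigma_A^2=1+O(1/A)$. Identity (18) holds for $C=0$ as well, so
$$\mathrm{CP}(A)-(1-\alpha)=z\phi(z)\Big\{\sum g_j^2J_j-K_N|g|^4/A^2\Big\}+o(A^{-2}).$$

For the target $\mu_i$ we have $g_j^2=V_iU_{ij}^2$ and $|g|^2=V_i(1-h_i)$. Divide by $V_i$ and sum over $i$. The first terms add to $\sum_jJ_j$. By (5),
$$\sum_jJ_j=2\int\frac{p_Ap_0}f\,d\xi\lesssim A^{-N/2}=o(A^{-2}),$$
because $p_A\lesssim A^{-N/2}$ and $f(\xi)\ge c(1+|\xi|^2)^{1-N/2}$. This proves (a).

(b) Take $V_j=1$, $\varsigma=\sqrt{2/k}$ and $A=\vartheta\varsigma$, with $\vartheta>0$ fixed. As $k\to\infty$, the pair $\big((|y|^2-k)/\sqrt{2k},\ \mu_1/\sqrt\varsigma\big)$ converges in distribution to independent variables $W\sim\mathrm{Normal}(\vartheta,1)$ and $\mathrm{Normal}(0,\vartheta)$.

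The posterior of $w=b/(1+b)$ is that of $1-\chi^2_{k-2}/|y|^2$, conditioned to be positive. So $w/\varsigma$ converges, with its moments, to a variable $\vartheta'$ whose law is $\mathrm{Normal}(W,1)$ conditioned to be positive. Given $b$, the posterior of $\mu_1/\sqrt\varsigma$ is $\mathrm{Normal}(wy_1/\sqrt\varsigma,\ w/\varsigma)$, and its mean tends to zero.

The coverage therefore converges to the expectation of $\Phi(q_+)-\Phi(q_-)$ in Lemma 1, with $\delta=0$ and $v=\vartheta'/\vartheta-1$. As $\vartheta\to\infty$, the mean $\mathrm E\kappa_2=\mathrm E\{\phi(W)/\Phi(W)\}/\vartheta$ is exponentially small. Also $\vartheta^2\mathrm E\kappa_2^2\to1$, $\ \vartheta^2\mathrm E\kappa_4\to3$ and $\mathrm E\varepsilon^5=O(\vartheta^{-5/2})$. By (11), the limiting coverage is
$$1-\alpha-\gamma z\phi(z)\vartheta^{-2}+o(\vartheta^{-2}).$$
Fixing a sufficiently large $\vartheta$ proves (b). ∎
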